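\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\heat}{(\partial_t-\Delta_\omega)}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

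\title[A Short Proof of Independence of Singularity Type]{A Short Proof of the Independence of Singularity Type for Long-Time K\"ahler-Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Wondo and Z. Zhang: if a compact K\"ahler manifold with nef canonical bundle carries one type III solution of the K\"ahler-Ricci flow, then every solution is uniformly equivalent to it and is of type III. Both sides of the metric equivalence come from one linear comparison, with no separate estimate for the time derivative of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Cao \cite{Cao}, the K\"ahler-Ricci flow has been used to find canonical metrics. In the programme of Song and Tian \cite{ST07,ST17} it also serves as an analytic counterpart of the minimal model program. This paper concerns the last stage of that programme, in which the canonical bundle is numerically effective (nef).

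Let $X$ be a compact K\"ahler manifold of dimension $n$ with $K_X$ nef, and consider the normalised K\"ahler-Ricci flow
\begin{equation}\label{krf}
\p_t\omega=-\Ric(\omega)-\omega,\qquad \omega(0)=\omega_0.
\end{equation}
By a theorem of Tian and Z. Zhang \cite{TZ}, the flow exists for all $t\ge0$ for every K\"ahler metric $\omega_0$. A \emph{solution} will always mean a smooth solution of \eqref{krf} on $X\times[0,\infty)$.

\begin{defn}
A solution $\omega$ is of \emph{type III} if $|\Rm(\omega)|_\omega$ is bounded on $X\times[0,\infty)$, and of \emph{type IIb} otherwise. Two solutions $\omega,\tw$ are \emph{equivalent} if $C^{-1}\tw\le\omega\le C\tw$ on $X\times[0,\infty)$ for some constant $C>0$.
\end{defn}

\begin{conj}[Tosatti {\cite[Conjecture 6.7]{Tos}}]\label{conj}
All solutions on $X$ have the same type.
\end{conj}

For semiample $K_X$, Tosatti and Y.G. Zhang \cite{ToZ} determined the type in most cases. Y. Zhang \cite{YZ} then proved the conjecture for all semiample $K_X$ by comparing two flows directly, and Fong and Y. Zhang \cite{FZ} localised his result. A classification in the projective semiample case has recently been given in \cite{YZ26}. The full conjecture was settled by the following theorem.

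\begin{thm}[Wondo--Z. Zhang \cite{WZ}]\label{T1}
Let $X$ be a compact K\"ahler manifold with $K_X$ nef, and let $\tw$ be a type III solution. For every solution $\omega$ there is a constant $C>0$ such that, on $X\times[0,\infty)$,
\begin{equation}\label{main}
C^{-1}\tw\le\omega\le C\tw\qquad\text{and}\qquad|\Rm(\omega)|_\omega\le C.
\end{equation}
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{T1}. In \cite{WZ}, and in Wondo's partial extension to the Chern-Ricci flow \cite{W}, the metric equivalence takes five maximum principle arguments. Two bound a relative potential $u$, two bound $\p_tu$, and the fifth bounds a trace. We show that an upper bound for $u$ and one further comparison suffice.

The idea is to keep the volume term in the evolution of $u$, instead of estimating it first. Put $L_\omega=\p_t-\Delta_\omega+1$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\tw$ with respect to $\omega$. If $\omega_0\ge\tw_0$, then
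\[
L_\omega u\ \ge\ E:=\sum_i(\lambda_i-1-\log\lambda_i).
\]
The function $E$ is large whenever an eigenvalue is very large or very small. In fact a multiple of $1+E$ dominates $L_\omega W$, where
\[
W=\log\frac{(1+\lambda_1+\dots+\lambda_n)^{n+1}}{\lambda_1\cdots\lambda_n}\ \ge\ \max_i|\log\lambda_i|.
\]
Hence $W\le A(1+u)$ for a constant $A$, which bounds $\omega$ from both sides at once.

\begin{rem}
The comparison of $W$ with $u$ is what this paper adds. Placing $\omega_0$ between two multiples of $\tw_0$, and using the rescaled flows as barriers, is the idea of \cite{WZ}. Writing the relative potentials as time integrals, and adding them, follows \cite{W}. Absorbing a logarithmic volume ratio into a trace is a familiar device for one-sided bounds. It appears, for example, in Chau--Lee \cite[Theorem 2.1]{CL}, where the volume form is then bounded by a second argument. Our curvature estimate uses the same three differential inequalities as \cite{YZ}, which we add together so that one maximum principle argument replaces two.
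\end{rem}

The paper is organised as follows. Section \ref{S2} treats rescaled flows, the standard evolution equations, and the passage from metric equivalence to a curvature bound. Section \ref{S3} contains the comparison of $W$ with $u$ and the proof of Theorem \ref{T1}. Section \ref{S4} records two by-products. The only estimates quoted without proof are the textbook facts \eqref{ham} and \eqref{shi}.

\section{Preliminary Results}\label{S2}

Throughout, $C$ denotes a positive constant independent of the point and the time. For a solution $\omega$ we write $\Delta_\omega f=\tr_\omega\ddb f$ and $L_\omega=\p_t-\Delta_\omega+1$. We use the maximum principle only in the following form, for a smooth function $f$ and a constant $c$:
\begin{equation}\label{mp}
L_\omega f\le c\quad\text{and}\quad f|_{t=0}\le c\qquad\Longrightarrow\qquad f\le c.
\end{equation}
Indeed, if the maximum of $f$ over $X\times[0,T]$ is attained at a positive time, then $f\le L_\omega f$ at that point.

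\subsection{Rescaling a Type III Solution}
It is convenient to rewrite \eqref{krf} as
\begin{equation}\label{krf2}
\p_t(e^t\omega)=-e^t\Ric(\omega).
\end{equation}

\begin{lem}[cf. \cite{WZ}]\label{scale}
Let $\tw$ be a type III solution and let $\mu>0$. There is a type III solution which starts from $\mu\tw_0$ and is equivalent to $\tw$.
\end{lem}

\begin{proof}
Define $\tau(t)$ by $e^\tau-1=(e^t-1)/\mu$, and put $\eta(t)=\mu e^{\tau-t}\,\tw(\tau)$. Then $\eta(0)=\mu\tw_0$. Since $\mu e^\tau\tau'=e^t$ and the Ricci form is scale invariant, $\eta$ solves \eqref{krf2}. The number $e^{\tau-t}=e^{-t}+(1-e^{-t})/\mu$ lies between $1$ and $1/\mu$, so $\eta$ is of type III and $|\tau-t|\le|\log\mu|$. Finally, the curvature bound gives $-C\tw\le\p_t\tw\le C\tw$, so $\tw(\tau)$ and $\tw(t)$ agree up to a factor $e^{C|\log\mu|}$.
\end{proof}

\subsection{Evolution of the Trace and the Volume Ratio}
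Let $(\omega,\tw)$ be any pair of solutions, with metric tensors $g,\tg$. Quantities belonging to $\tg$ carry a tilde, and unmarked norms are taken with respect to $g$. Let $\lambda_i>0$ be the eigenvalues of $\tg$ with respect to $g$, and set
\[
H=\tr_\omega\tw=\sum_i\lambda_i,\qquad
F=\log\frac{\omega^n}{\tw^n}=-\sum_i\log\lambda_i,\qquad
\Psi^k_{ai}=\Gamma^k_{ai}-\widetilde\Gamma^k_{ai}.
\]
Let $P=g^{\bar ba}g^{\bar ji}\tg_{k\bar l}\Psi^k_{ai}\overline{\Psi^l_{bj}}\ge0$. The next lemma is the Schwarz lemma computation of \cite{Lu,Yau}, applied to two flows as in \cite{YZ}.

\begin{lem}\label{schwarz}
If $\tw$ is of type III, then
\begin{align}
\heat F&\le C(1+H),\label{evF}\\
\heat H&\le CH(1+H)-P,\label{evH}\\
\heat\log(1+H)&\le CH.\label{evlog}
\end{align}
\end{lem}

\begin{proof}
At a given point and time, choose holomorphic normal coordinates for $g$ in which $\tg_{i\bar j}=\lambda_i\delta_{ij}$. There $\p_a\tg_{i\bar k}=-\lambda_k\Psi^k_{ai}$ and $P=\sum_{a,i,k}\lambda_k|\Psi^k_{ai}|^2$. Writing $R,\tR$ for the scalar curvatures, we differentiate to get
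\begin{equation}\label{ids}
\begin{aligned}
\p_tF&=\tR-R,&\qquad \Delta_\omega F&=\sum_i\tR_{i\bar i}-R,\\
\p_tH&=\sum_i\lambda_iR_{i\bar i}-\sum_i\tR_{i\bar i},&
\Delta_\omega H&=\sum_i\lambda_iR_{i\bar i}-\sum_{a,i}\tR_{a\bar ai\bar i}+P.
\end{aligned}
\end{equation}
By hypothesis $|\tR|\le C$, $|\tR_{i\bar i}|\le C\lambda_i$ and $|\tR_{a\bar ai\bar i}|\le C\lambda_a\lambda_i$. This proves \eqref{evF} and \eqref{evH}. Since $\p_aH=-\sum_i\lambda_i\Psi^i_{ai}$, the Cauchy-Schwarz inequality gives $|\p H|^2\le HP$. Therefore
\[
\heat\log(1+H)=\frac{\heat H}{1+H}+\frac{|\p H|^2}{(1+H)^2}\le CH.\qedhere
\]
\end{proof}

\subsection{From Metric Equivalence to Curvature Bounds}
We need two standard facts about the Ricci flow, due to Hamilton \cite{Ham} and Shi \cite{Shi}; see also \cite{SW}. Every solution satisfies
\begin{equation}\label{ham}
\heat|\Rm|^2\le-|\nabla\Rm|^2-|\overline\nabla\Rm|^2+C\big(|\Rm|^3+|\Rm|^2\big),
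\end{equation}
and every type III solution $\tw$ satisfies
\begin{equation}\label{shi}
\sup_{X\times[0,\infty)}|\widetilde\nabla\Rm(\tw)|_{\tw}<\infty.
\end{equation}

\begin{prop}[Y. Zhang \cite{YZ}]\label{curv}
A solution $\omega$ which is equivalent to a type III solution $\tw$ is itself of type III.
\end{prop}

\begin{proof}
Put $S=|\Psi|^2$ and $\rho=(1+|\Rm(\omega)|^2)^{1/2}$. We compute the evolution of $S$ by the method of Phong, Sesum and Sturm \cite{PSS}. The definition of curvature, the flow equation and the second Bianchi identity give
\[
\nabla_{\bar b}\Psi^k_{ip}=\tR_{i\bar bp}{}^k-R_{i\bar bp}{}^k,\qquad
\p_t\Gamma^k_{ip}=-\nabla_iR_p{}^k=-g^{\bar ba}\nabla_aR_{i\bar bp}{}^k,
\]
and likewise for $\p_t\widetilde\Gamma$. The curvature of $g$ therefore cancels in
\[
B^k_{ip}:=\big(\p_t-g^{\bar ba}\nabla_a\nabla_{\bar b}\big)\Psi^k_{ip}
=\big(\tg^{\bar ba}\widetilde\nabla_a-g^{\bar ba}\nabla_a\big)\tR_{i\bar bp}{}^k.
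\]
As $\nabla-\widetilde\nabla$ is given by $\Psi$, the equivalence and \eqref{shi} show that $|B|\le C(1+|\Psi|)$. In $\heat S$, commuting derivatives produces one Ricci term for each index of $\Psi$, and this cancels the Ricci term from $\p_tg$ on the same index. What remains is
\[
\heat S=S-|\nabla\Psi|^2-|\overline\nabla\Psi|^2+2\operatorname{Re}\langle B,\Psi\rangle.
\]
Moreover $|\overline\nabla\Psi|^2\ge\frac12\rho^2-C$, by the formula for $\nabla_{\bar b}\Psi$. We obtain the middle one of the following inequalities, all of which hold for a sufficiently large constant $M$:
\[
L_\omega\rho\le M\rho^2,\qquad
L_\omega S\le M(1+S)-\tfrac12\rho^2,\qquad
L_\omega H\le M-M^{-1}S.
\]
The first follows from \eqref{ham} and Kato's inequality $2|\p\rho|^2\le|\nabla\Rm|^2+|\overline\nabla\Rm|^2$. The third follows from \eqref{evH}, because the equivalence gives $H\le C$ and $P\ge C^{-1}S$. Adding them with suitable weights, we find
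\[
L_\omega\big(\rho+2MS+2M^3H\big)\le2M^2+2M^4.
\]
Since $S,H\ge0$, it follows from \eqref{mp} that $\rho$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{The Relative Potential}
For any pair of solutions $(\omega,\tw)$, define
\begin{equation}\label{defu}
u[\omega,\tw](t)=\int_0^te^{s-t}\log\frac{\omega(s)^n}{\tw(s)^n}\,ds,
\end{equation}
and put
\[
E=H+F-n=\sum_i(\lambda_i-1-\log\lambda_i)\ge0.
\]
The following lemma makes no curvature assumption on either solution.

\begin{lem}\label{pot}
If $\omega_0\ge\tw_0$, then $u=u[\omega,\tw]$ satisfies $L_\omega u\ge E$. In particular, $u\ge0$.
\end{lem}

\begin{proof}
By \eqref{krf2} we have $\p_t\big(e^t(\omega-\tw)\big)=e^t\ddb F$, which integrates to
\begin{equation}\label{diff}
\omega-\tw=e^{-t}(\omega_0-\tw_0)+\ddb u.
\end{equation}
Taking the trace with respect to $\omega$ gives $-\Delta_\omega u\ge H-n$. Since $\p_tu+u=F$, we get $L_\omega u\ge E$. As $u(0)=0$, applying \eqref{mp} to $-u$ shows that $u\ge0$.
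\end{proof}

\subsection{A Two-Sided Metric Estimate}
The next proposition is the main step.

\begin{prop}\label{key}
Suppose that $\tw$ is of type III and $\omega_0\ge\tw_0$, and let $u=u[\omega,\tw]$. Then there is a constant $A>0$ such that, on $X\times[0,\infty)$,
\[
e^{-A(1+u)}\,\tw\le\omega\le e^{A(1+u)}\,\tw.
\]
\end{prop}

\begin{proof}
Let $W=F+(n+1)\log(1+H)$. Every eigenvalue is at most $H$, so for each $i$
\[
e^W=\frac{(1+H)^{n+1}}{\lambda_1\cdots\lambda_n}\ge\frac{(1+\lambda_i)^2}{\lambda_i}\ge\lambda_i+\frac1{\lambda_i}.
\]
It is thus enough to prove that $W\le A(1+u)$.

From \eqref{evF}, \eqref{evlog} and $\log(1+H)\le H$ we obtain
\[
L_\omega W\le C(1+H)+F.
\]
Now $F\le H+F=n+E$. Also $\log x\le x/2$ gives $-F\le H/2$, and so $H\le2(n+E)$. Hence, for all large $A$, Lemma \ref{pot} yields
\[
L_\omega W\le A(1+E)\le L_\omega\big(A(1+u)\big).
\]
Choose such an $A$ with $W\le A$ at $t=0$, and apply \eqref{mp} to $W-A(1+u)$ with $c=0$.
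\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\mu\ge1$ with $\mu^{-1}\tw_0\le\omega_0\le\mu\tw_0$. Lemma \ref{scale} provides type III solutions $\omega^\pm$ which start from $\mu^{\pm1}\tw_0$ and are equivalent to $\tw$. In particular $\log\big((\omega^+)^n/(\omega^-)^n\big)\le C$. Lemma \ref{pot} gives $u[\omega^+,\omega]\ge0$, so by \eqref{defu}
\[
u[\omega,\omega^-]\le u[\omega^+,\omega]+u[\omega,\omega^-]=u[\omega^+,\omega^-]\le C.
\]
Proposition \ref{key}, applied to the pair $(\omega,\omega^-)$, now shows that $\omega$ is equivalent to $\omega^-$, and hence to $\tw$. By Proposition \ref{curv}, $\omega$ is of type III.
\end{proof}

\begin{cor}[\cite{WZ}]
Conjecture \ref{conj} holds.
\end{cor}

\begin{proof}
If some solution is of type III, then all are, by Theorem \ref{T1}. Otherwise all are of type IIb.
\end{proof}

\section{Further Remarks}\label{S4}

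We close with two by-products of the argument.

\begin{enumerate}
\item \textbf{Dependence of the constant.} In the proof above, the constant in the metric equivalence depends only on $n$, on $\sup|\Rm(\tw)|_{\tw}$ and on $\mu$. The metric $\omega_0$ enters only through the inequalities $\mu^{-1}\tw_0\le\omega_0\le\mu\tw_0$, which also bound $W$ at $t=0$.

\medskip
\item \textbf{Cohomologous initial metrics.} Suppose in Theorem \ref{T1} that $\omega_0=\tw_0+\ddb\psi$. Then the two flows are asymptotic:
\[
|\omega-\tw|_\omega\le Ce^{-t/2}.
\]
To see this, put $v=u[\omega,\tw]+e^{-t}\psi$. The identity \eqref{diff} holds for every pair of solutions and becomes $\omega-\tw=\ddb v$, so $L_\omega v=E$. Exchanging the two solutions gives $L_{\tw}v\le0$. Since $L_{\tw}e^{-t}=0$, it follows from \eqref{mp} that $v\le Ce^{-t}$. Next, the identities \eqref{ids} combine to give
\[
\heat E=\sum_{a,i}\frac{\tR_{a\bar ai\bar i}}{\lambda_a\lambda_i}(\lambda_a-1)(\lambda_i-1)-P\le C|\omega-\tw|_\omega^2.
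\]
By Theorem \ref{T1} the $\lambda_i$ stay in a compact subset of $(0,\infty)$, so $|\omega-\tw|_\omega^2\le CE$. Thus $L_\omega(E-Av)\le0$ for large $A$, and \eqref{mp} gives $E\le Av+Ce^{-t}$. Together with the bound on $v$, this proves the claim.
\end{enumerate}

\end{document}
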